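\documentclass[reqno]{amsart}
\usepackage[scale=0.75, centering, headheight=14pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\G}{\mathbb{G}(N,m)}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\loc}{loc}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{remark}[Teo]{Remark}
\numberwithin{equation}{section}

\title[Graphs with bounded anisotropic mean curvature]{A short proof of regularity for graphs with bounded anisotropic mean curvature}
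\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of De Rosa and Tione: if an integrand satisfies the uniform scalar atomic condition, then an $m$-dimensional Lipschitz graph with anisotropic mean curvature in $L^p$, $p>m$, is $C^{1,\alpha}$ on an open set of full measure. We show that this condition expresses the pointwise coercivity of a system obtained by projecting the first variation. The linearized system is then elliptic for free, and the excess decay follows by mollification from a single energy estimate. The proof uses no atomic condition, Almgren ellipticity, quasiconvexity or blow-up. It gives the optimal exponent $\alpha=1-m/p$.
\end{abstract}

\maketitle

\section{Introduction}

By Allard's theorem \cite{ALL}, an integer rectifiable $m$-varifold with mean curvature in $L^p$, $p>m$, is a $C^{1,\alpha}$ manifold near each point of density one. Allard's argument rests on the monotonicity formula, which is lost \cite{ALLMON} when the area is replaced by an anisotropic energy
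\[
\Sigma_\Psi(\Gamma)=\int_\Gamma\Psi(T_z\Gamma)\,d\mathcal H^m(z).
\]
Even for Lipschitz graphs, the regularity of critical points of $\Sigma_\Psi$ in higher codimension was posed as an open problem in \cite{DLDPKT}. De Rosa and Tione \cite[Theorem A]{DRT} solved it for integrands satisfying their uniform scalar atomic condition (USAC). The purpose of this note is to give an elementary proof of their theorem, in the following form. The terminology is recalled in Sections \ref{s:notation} and \ref{s:condition}.

\begin{introtheorem}\label{A}
Assume that $\Psi\in C^2(\G,(0,\infty))$ satisfies (USAC), that $\Omega\subset\R^m$ is open and bounded, and that the graph of $u\in\Lip(\Omega,\R^n)$ has $\Psi$-mean curvature in $L^p$ in $\Omega\times\R^n$, with $m<p<\infty$. Then the set $\Omega_0$ of points at which $u$ is differentiable is open and has full measure in $\Omega$, and
\[
u\in C^{1,\alpha}_{\loc}(\Omega_0,\R^n),\qquad \alpha=1-\frac mp .
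\]
\end{introtheorem}

The theorem in \cite{DRT} asserts this for some open set of full measure and some $\alpha>0$; there too the H\"older estimate is local in $\Omega_0$. The case $p=\infty$ follows by taking any finite $p>m$. The exponent cannot be improved, since the graph of $|x|^{1+\beta}$ has mean curvature locally in $L^p$ for every $\beta>1-m/p$.

The proof in \cite{DRT} derives from (USAC) a Caccioppoli inequality for varifolds, transfers it to graphs, and obtains the decay of the excess by a blow-up argument following Evans \cite{EVA}. The blow-up solves the linearized Euler--Lagrange system of the non-parametric integrand $F_\Psi$ associated with $\Psi$, and the ellipticity of this system is established by a long route. One proves that (USAC) is stable under $C^2$ perturbations and that it implies the atomic condition of \cite{DDG}. By a theorem of De Rosa and Kolasi\'nski \cite{DRK}, the atomic condition implies Almgren ellipticity. Applied to $\Psi$ minus a small constant, these facts give a strict form of quasiconvexity for $F_\Psi$, and from it the Legendre--Hadamard condition.

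Later work includes boundary regularity \cite{DRR} and the extension to the quadratic exposed condition (QEC) of Jakimiuk, Kolasi\'nski and Le\'sniak \cite{JKL}. Under (QEC), De Rosa, Firester and Tsiamis \cite{DFT} have recently proved an Allard theorem for integral varifolds. They obtain the ellipticity by the same route, with the polyconvexity theorem of \cite{DRLY} in place of \cite{DRK}; see \cite[Section 2.1]{DFT}.

We avoid this route by not using $F_\Psi$ at all. The first variation consists of $m+n$ equations for the $n$ components of $u$. Given a slope $A\in\R^{n\times m}$, we keep $n$ linear combinations of them, with constant coefficients depending on $A$. They form a system
\[
\operatorname{div} b_A(Du-A)=f_A,\qquad f_A\in L^p,
\]
and a short matrix computation turns (USAC) into the pointwise inequality
\[
\langle b_A(Y),Y\rangle\ge\lambda\|Y\|^2
\]
on bounded sets. Letting $Y\to0$, we see that $Db_A(0)$ is positive definite on \emph{all} matrices, not only on those of rank one. Hence the textbook energy estimate applies both to the system and to its linearization, and it is the only elliptic estimate we need. Applied to the derivatives of a mollification of $u$, it produces a good affine approximation of $u$. Applied to $u$ minus this affine map, it gives the decay of the excess.

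Several ingredients are borrowed. The matrix that selects the $n$ equations is the one used in \cite{DRT} to prove the Caccioppoli inequality. What is new here, to our knowledge, is that the selected equations form a pointwise coercive system on which the whole proof can be run. The scheme of Caccioppoli inequality, excess decay and iteration is classical \cite{GM,EVA}. Mollification as a substitute for blow-up was used by Schoen and Simon \cite{SS} and by Anzellotti and Giaquinta \cite{AG}.

Section \ref{s:notation} fixes the notation, Section \ref{s:condition} constructs the projected system, and Section \ref{s:regularity} proves Theorem \ref{A}.

\section{Technical preliminaries and notation}\label{s:notation}

\subsection{Basic notation}
Let $m,n\ge1$ and $N=m+n$. We write $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ for the Euclidean inner products of vectors and of matrices, and $\|\cdot\|$ for the corresponding norms. For a function $f$ on a ball $B_r(x)\subset\R^m$ we set
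\[
(f)_{x,r}:=\fint_{B_r(x)}f,\qquad [f]_{x,r}:=\Big(\fint_{B_r(x)}\|f\|^2\Big)^{1/2},
\]
and we omit $x$ when $x=0$. Among constants $c$, the quantity $[f-c]_{x,r}$ is smallest for $c=(f)_{x,r}$.

We use Rademacher's theorem, the area formula, the Sobolev embeddings $W^{1,1}_0\subset L^{m/(m-1)}$ and $W^{m,2}\subset L^\infty$ on balls of $\R^m$ (with $m/(m-1)=\infty$ if $m=1$), and Campanato's criterion \cite{CAM}. The latter says the following. Let $\alpha\in(0,1)$, $0<t\le r$ and $f\in L^2(B_{2r}(x_0))$. If $s^{-\alpha}[f-(f)_{x,s}]_{x,s}$ is bounded for $x\in B_t(x_0)$ and $0<s\le r$, then $f$ agrees a.e.\ in $B_{t/2}(x_0)$ with a $C^{0,\alpha}$ function.

\subsection{Graphs and anisotropic mean curvature}
An $m$-plane $T\in\G$ is identified with the orthogonal projection onto it, and $T^\perp:=\id-T$. For $\Psi\in C^2(\G)$, extended to a neighborhood of $\G$ in $\R^{N\times N}$, put
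\[
B_\Psi(T):=\Psi(T)T+T^\perp d\Psi(T)T,\qquad d\Psi:=D\Psi+D\Psi^t .
\]
This is the matrix that appears in the first variation of $\Sigma_\Psi$, see \cite[Lemma A.2]{DDG}. The graph $\Gamma_u$ of $u\in\Lip(\Omega,\R^n)$, taken with multiplicity one, has \emph{$\Psi$-mean curvature $H\in L^p(\Gamma_u,\R^N;\mathcal H^m)$ in $\Omega\times\R^n$} if
\begin{equation}\label{curv}
\int_{\Gamma_u}\langle B_\Psi(T_z\Gamma_u),Dg\rangle\,d\mathcal H^m=-\int_{\Gamma_u}(H,g)\,d\mathcal H^m,\qquad\forall g\in C^1_c(\Omega\times\R^n,\R^N).
\end{equation}
We need only two properties of $B_\Psi$: it is of class $C^1$, and $B_\Psi(T)=B_\Psi(T)T$. The second one gives
\begin{equation}\label{tangential}
\langle B_\Psi(T),W\rangle=\langle B_\Psi(T),WT\rangle,\qquad\forall W\in\R^{N\times N}.
\end{equation}

For $X\in\R^{n\times m}$, let $h(X)\in\G$ be the graph of $x\mapsto Xx$, and let $\A(X):=\sqrt{\det(\id_m+X^tX)}\ge1$. Both maps are smooth. For a.e.\ $x$, the tangent plane and the area element of $\Gamma_u$ at $(x,u(x))$ are $h(Du(x))$ and $\A(Du(x))$. We also use the $N\times N$ matrices
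\[
\widehat X:=\begin{pmatrix}0&0\\X&0\end{pmatrix},\qquad P_X:=\begin{pmatrix}\id_m&0\\X&0\end{pmatrix}.
\]
Since $P_X$ and $h(X)$ are projections with the same image, we have
\begin{equation}\label{proj}
P_Xh(X)=h(X),\qquad h(X)P_X=P_X .
\end{equation}

\section{The scalar atomic condition and the projected system}\label{s:condition}

\begin{Def}[\cite{DRT}]\label{d:usac}
Let $B_{\Psi^*}(S^\perp):=\Psi(S)S^\perp-S\,d\Psi(S)S^\perp$ for $S\in\G$. The integrand $\Psi$ satisfies (USAC) if there is $c_0>0$ such that
\[
\langle B_\Psi(T),B_{\Psi^*}(S^\perp)\rangle\ge c_0\|T-S\|^2,\qquad\forall\, T\ne S\in\G .
\]
\end{Def}

All we shall use is that there is a bounded map $\NN:\G\to\R^{N\times N}$ with
\begin{equation}\label{qec}
\NN(S)S=0,\qquad\langle B_\Psi(T),\NN(S)\rangle\ge c_0\|T-S\|^2,\qquad\forall\, T,S\in\G .
\end{equation}
Under (USAC) we take $\NN(S)=B_{\Psi^*}(S^\perp)$; for $T=S$ the inner product vanishes by \eqref{tangential}. Up to the normalization of $\NN$, \eqref{qec} is the condition (QEC) of \cite[Definition 6.2]{JKL}.

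From now on $\Psi\in C^2(\G)$ satisfies \eqref{qec}, and $\Omega,u,p,\alpha$ are as in Theorem \ref{A}. We set $L:=1+\sqrt m\,\Lip(u)$, so that $\|Du\|\le L$ wherever $u$ is differentiable. Constants depend only on $m,n,p,L,\Psi,c_0$ and $\sup\|\NN\|$. In the notation $C_\delta,C_\sigma,C_\theta$, the subscript indicates one further dependence.

For $A,Y\in\R^{n\times m}$ with $\|A\|\le L$, define $b_A(Y)\in\R^{n\times m}$ by
\begin{equation}\label{defb}
\langle b_A(Y),Z\rangle:=\A(A+Y)\,\big\langle B_\Psi(h(A+Y)),\,\NN(h(A))\widehat Z\big\rangle,\qquad\forall Z\in\R^{n\times m}.
\end{equation}
Since $B_\Psi$ is $C^1$ and $\NN$ is bounded, the maps $b_A$ are $C^1$, and their differentials are equibounded and equicontinuous on $\{\|Y\|\le2L\}$. We write $\LL_A:=Db_A(0)$.

\begin{prop}[Projected system]\label{system}
There are constants $\lambda,\Lambda,C>0$ such that the following hold, with $K:=C\|H\|_{L^p}$, whenever $\|A\|\le L$.
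\begin{enumerate}[\upshape(i)]
\item For every ball $B_r(x)\subset\Omega$,
\[
\Big|\int\langle b_A(Du-A),D\varphi\rangle\Big|\le Kr^\alpha\int\|D\varphi\|,\qquad\forall\varphi\in C^1_c(B_r(x),\R^n).
\]
\item If $\|Y\|\le2L$, then $\langle b_A(Y),Y\rangle\ge\lambda\|Y\|^2$ and $\|b_A(Y)\|\le\Lambda\|Y\|$. The same inequalities hold for all $Y$ with $\LL_AY$ in place of $b_A(Y)$.
\item For every $\delta>0$ there is $C_\delta$ such that $\|b_A(Y)-\LL_AY\|\le\delta\|Y\|+C_\delta\|Y\|^2$ if $\|Y\|\le2L$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $S=h(A)$ and $\NN=\NN(S)$.

(i) Take $\chi\in C_c^\infty(\R^n)$ equal to $1$ near $u(\spt\varphi)$, and test \eqref{curv} with $g(x',y):=\chi(y)\,\NN\binom{0}{\varphi(x')}$. On $\Gamma_u$ we have $Dg=\NN\widehat{D\varphi}$. By the area formula, the left-hand side of \eqref{curv} is therefore $\int\langle b_A(Du-A),D\varphi\rangle$. By the H\"older and Sobolev inequalities, the absolute value of the right-hand side is at most
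\[
C\|H\|_{L^p}\|\varphi\|_{L^{p/(p-1)}}\le C\|H\|_{L^p}\,r^{1-\frac mp}\|\varphi\|_{L^{m/(m-1)}}\le C\|H\|_{L^p}\,r^{\alpha}\int\|D\varphi\| .
\]

(ii) Let $X=A+Y$ and $T=h(X)$, so that $\widehat Y=P_X-P_A$. By \eqref{proj} and \eqref{qec}, $\NN P_A=\NN SP_A=0$. Using \eqref{tangential} twice and $P_XT=T$, we obtain
\[
\langle B_\Psi(T),\NN\widehat Y\rangle=\langle B_\Psi(T),\NN P_XT\rangle=\langle B_\Psi(T),\NN T\rangle=\langle B_\Psi(T),\NN\rangle .
\]
Hence
\begin{equation}\label{key}
\langle b_A(Y),Y\rangle=\A(X)\,\langle B_\Psi(T),\NN(S)\rangle\ge c_0\|T-S\|^2 .
\end{equation}
Moreover, \eqref{proj} and $P_AP_X=P_A$ give $\widehat Y=(\id-P_A)(T-S)P_X$. Thus $\|Y\|\le C\|T-S\|$ for $\|Y\|\le2L$, and the lower bound for $b_A$ follows.

Now let $Y$ be arbitrary. For small $t>0$ the lower bound gives $\langle b_A(tY),Y\rangle\ge\lambda t\|Y\|^2$. Letting $t\downarrow0$ we find $\langle b_A(0),Y\rangle\ge0$ for all $Y$, that is, $b_A(0)=0$. Dividing by $t$ before passing to the limit, we then find $\langle\LL_AY,Y\rangle\ge\lambda\|Y\|^2$. The upper bounds follow from $b_A(0)=0$ and the uniform bound on $Db_A$.

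(iii) By the equicontinuity of $Db_A$, there is $t=t(\delta)>0$ such that the left-hand side is at most $\delta\|Y\|$ for $\|Y\|\le t$. For $\|Y\|\ge t$ it is at most $2\Lambda\|Y\|\le2\Lambda t^{-1}\|Y\|^2$.
\end{proof}

\begin{remark}
For the area, $B_\Psi(T)=T$ and $\NN(S)=S^\perp$. With $X=A+Y$ one finds
\[
b_A(Y)=\A(X)\,(\id_n+AA^t)^{-1}\,Y\,(\id_m+X^tX)^{-1}.
\]
If $H=0$, the projected system thus says that $u(x)-Ax$ is harmonic for the metric of $\Gamma_u$. Proposition \ref{system} is the anisotropic version of this classical fact.
\end{remark}

\section{Regularity}\label{s:regularity}

Since (USAC) implies \eqref{qec}, Theorem \ref{A} is contained in the next statement.

\begin{Teo}\label{regteo}
The conclusion of Theorem \ref{A} holds for every $\Psi\in C^2(\G)$ satisfying \eqref{qec}.
\end{Teo}

The proof uses only the bound $\|Du\|\le L$ and Proposition \ref{system}. We first recall the standard energy estimate, in a form that covers both $b_A$ and $\LL_A$. We then deduce the decay of the excess
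\[
E(x,r):=[Du-(Du)_{x,r}]_{x,r},
\]
and finally we iterate it.

\begin{prop}[Caccioppoli inequality]\label{Cac}
Let $w\in\Lip(B_{2r}(x),\R^n)$, let $G:B_{2r}(x)\to\R^{n\times m}$ be measurable, and let $\mu\ge0$. Suppose that $\langle G,Dw\rangle\ge\lambda\|Dw\|^2$ and $\|G\|\le\Lambda\|Dw\|$ a.e., and that
\[
\Big|\int\langle G,D\varphi\rangle\Big|\le\mu\int\|D\varphi\|,\qquad\forall\varphi\in C^1_c(B_{2r}(x),\R^n).
\]
Then $[Dw]_{x,r}\le C\big(r^{-1}[w]_{x,2r}+\mu\big)$.
\end{prop}

\begin{proof}
Choose $\eta\in C^1_c(B_{2r}(x),[0,1])$ with $\eta=1$ on $B_r(x)$ and $\|D\eta\|\le2/r$. By approximation we may take $\varphi=\eta^2w$, so that $D\varphi=\eta^2Dw+2\eta\,w\otimes D\eta$. With all integrals taken over $B_{2r}(x)$, Young's inequality gives
\begin{align*}
\lambda\int\eta^2\|Dw\|^2&\le\mu\int\Big(\eta^2\|Dw\|+\frac4r\|w\|\Big)+\frac{4\Lambda}r\int\eta\|Dw\|\|w\|\\
&\le\frac\lambda2\int\eta^2\|Dw\|^2+C\int\Big(\frac{\|w\|^2}{r^2}+\mu^2\Big).\qedhere
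\end{align*}
\end{proof}

\begin{Cor}[Caccioppoli inequality for $u$]\label{graphCac}
If $B_{2r}(x)\subset\Omega$ and $\ell:\R^m\to\R^n$ is affine with $\|D\ell\|\le L$, then
\[
E(x,r)\le C\big(r^{-1}[u-\ell]_{x,2r}+Kr^\alpha\big).
\]
\end{Cor}

\begin{proof}
Let $w=u-\ell$ and $A=D\ell$. Then $E(x,r)\le[Dw]_{x,r}$. By Proposition \ref{system}(i) and (ii), we can apply Proposition \ref{Cac} with $G=b_A(Dw)$ and $\mu=K(2r)^\alpha$.
\end{proof}

\begin{prop}[Excess decay]\label{Tilt}
There are constants $\theta\in(0,1)$ and $\eps,C_0>0$ such that, if $B_r(x)\subset\Omega$ and $E(x,r)\le\eps$, then
\[
E(x,\theta r)\le\tfrac12\theta^\alpha E(x,r)+C_0Kr^\alpha .
\]
\end{prop}

\begin{proof}
Replacing $u$ by $y\mapsto r^{-1}u(x+ry)$ preserves $L$, and it preserves Proposition \ref{system}(i) with $Kr^\alpha$ in place of $K$. So we may assume $x=0$ and $r=1$. For $\delta>0$ to be chosen, set
\[
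A:=(Du)_1,\qquad w(y):=u(y)-Ay,\qquad E:=E(0,1)=[Dw]_1,\qquad\kappa:=\delta E+C_\delta E^2+K .
\]
Since $\|A\|\le L$, Proposition \ref{system}(i) and (iii) show that $w$ almost solves the linearized system:
\begin{equation}\label{almost}
\Big|\int\langle\LL_ADw,D\psi\rangle\Big|\le C\kappa\,\|D\psi\|_{L^\infty},\qquad\forall\psi\in C^1_c(B_1,\R^n).
\end{equation}

\emph{Step 1: estimates for a mollification of $w$.}
Let $\rho_\sigma\ge0$ be a standard even mollifier supported in $B_\sigma$, with $\sigma<1/2$, and let $v:=w*\rho_\sigma$ on $B_{1/2}$. Then
\begin{equation}\label{moll}
[Dv]_{1/2}\le CE,\qquad[w-v]_{1/2}\le C\sigma E .
\end{equation}
Let $\gamma$ be a multi-index with $|\gamma|\le m+1$. Given $\varphi\in C^1_c(B_{1/2},\R^n)$, we use \eqref{almost} with $\psi=\varphi*\partial^\gamma\rho_\sigma$ and get
\[
\Big|\int\langle\LL_AD\partial^\gamma v,D\varphi\rangle\Big|=\Big|\int\langle\LL_ADw,D\varphi*\partial^\gamma\rho_\sigma\rangle\Big|\le C_\sigma\kappa\int\|D\varphi\| .
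\]
By Proposition \ref{system}(ii), we can apply Proposition \ref{Cac} to $\partial^\gamma v$, with $G=\LL_AD\partial^\gamma v$ and $\mu=C_\sigma\kappa$. Summing over $|\gamma|=j$, we obtain
\[
[D^{j+1}v]_{2^{-j-1}}\le C[D^jv]_{2^{-j}}+C_\sigma\kappa,\qquad j=1,\dots,m+1 .
\]
We chain these inequalities, starting from \eqref{moll}. With $s:=2^{-m-2}$, the Sobolev embedding yields
\begin{equation}\label{hess}
\sup_{B_s}\|D^2v\|\le C\|D^2v\|_{W^{m,2}(B_s)}\le CE+C_\sigma\kappa ,
\end{equation}
where $C$ does not depend on $\sigma$.

\emph{Step 2: the affine approximation.}
Let $0<\theta\le s/2$, choose $\sigma:=\theta^{2+m/2}$, and put
\[
\ell(y):=Ay+v(0)+Dv(0)y .
\]
The slope $D\ell=\int\rho_\sigma Du$ is an average of $Du$, so $\|D\ell\|\le L$. Write $u-\ell=(w-v)+(v-v(0)-Dv(0)y)$. By \eqref{moll}, Taylor's formula and \eqref{hess},
\[
[u-\ell]_{2\theta}\le C\theta^{-m/2}\sigma E+C\theta^2\sup_{B_s}\|D^2v\|\le C\theta^2E+C_\theta\kappa .
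\]
Corollary \ref{graphCac} now gives
\[
E(0,\theta)\le C_1\theta E+C_\theta\big(\delta E+C_\delta E^2+K\big),
\]
where $C_1$ is independent of $\theta$ and $\delta$, and $C_\theta$ is independent of $\delta$. Since $\alpha<1$, we can fix $\theta$ with $C_1\theta\le\theta^\alpha/4$. We then fix $\delta$, and after it $\eps$, so that $C_\theta(\delta+C_\delta\eps)\le\theta^\alpha/4$. The claim follows with $C_0=C_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regteo}]
Let $u$ be differentiable at $x_0$. Corollary \ref{graphCac}, with $\ell$ the tangent affine map at $x_0$, shows that $E(x_0,r)\to0$ as $r\to0$. Fix $r>0$ such that
\[
B_{2r}(x_0)\subset\Omega,\qquad E(x_0,r)<\eps,\qquad C_0Kr^\alpha\le\tfrac12\theta^\alpha\eps .
\]
Since $E(\cdot,r)$ is continuous, there is $t\in(0,r)$ such that $E(x,r)<\eps$ for all $x\in B_t(x_0)$. For these $x$ we have
\[
E(x,\theta^kr)\le\theta^{k\alpha}\eps,\qquad\forall k\ge0 .
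\]
Indeed, if this holds for some $k$, then Proposition \ref{Tilt} gives
\[
E(x,\theta^{k+1}r)\le\tfrac12\theta^{(k+1)\alpha}\eps+\theta^{k\alpha}C_0Kr^\alpha\le\theta^{(k+1)\alpha}\eps .
\]
For $\theta^{k+1}r<s\le\theta^kr$ we deduce
\[
E(x,s)\le\theta^{-m/2}E(x,\theta^kr)\le\theta^{-m/2-\alpha}\,\eps\,(s/r)^\alpha .
\]
By Campanato's criterion, $u\in C^{1,\alpha}(B_{t/2}(x_0),\R^n)$. In particular $\Omega_0$ is open, and it has full measure by Rademacher's theorem.
\end{proof}

\begin{remark}
The proof also covers the non-autonomous case mentioned in \cite[Remark 4.2]{DRT}, where $\Psi\in C^2(\R^N\times\G)$ satisfies (USAC) uniformly in the first variable. For balls centered at $x$, define $b_A$ using the frozen integrand $\Psi((x,u(x)),\cdot)$. Since $\Gamma_u$ is bounded, Proposition \ref{system}(ii) and (iii) hold uniformly in $x$. In (i), freezing produces an error of at most $Cr\int\|D\varphi\|$. The extra term $(D_z\Psi,g)$ in the first variation contributes at most $C\int\|\varphi\|\le Cr\int\|D\varphi\|$. Since $\Omega$ is bounded, (i) holds with a larger $K$, and the rest of the proof is unchanged.
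\end{remark}

\begin{thebibliography}{99}

\bibitem{ALL} W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem{ALLMON} W.~K. Allard, \emph{A characterization of the area integrand}, Symposia Mathematica XIV, Academic Press, 1974, 429--444.

\bibitem{AG} G.~Anzellotti and M.~Giaquinta, \emph{Convex functionals and partial regularity}, Arch. Rational Mech. Anal. \textbf{102} (1988), 243--272.

\bibitem{CAM} S.~Campanato, \emph{Propriet\`a di h\"olderianit\`a di alcune classi di funzioni}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 175--188.

\bibitem{DLDPKT} C.~De Lellis, G.~De Philippis, B.~Kirchheim and R.~Tione, \emph{Geometric measure theory and differential inclusions}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{30} (2021), 899--960.

\bibitem{DDG} G.~De Philippis, A.~De Rosa and F.~Ghiraldin, \emph{Rectifiability of varifolds with locally bounded first variation with respect to anisotropic surface energies}, Comm. Pure Appl. Math. \textbf{71} (2018), 1123--1148.

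\bibitem{DFT} A.~De Rosa, B.~Firester and R.~Tsiamis, \emph{Regularity of varifolds with bounded anisotropic first variation}, arXiv:2609.20459 (2026).

\bibitem{DRK} A.~De Rosa and S.~Kolasi\'nski, \emph{Equivalence of the ellipticity conditions for geometric variational problems}, Comm. Pure Appl. Math. \textbf{73} (2020), 2473--2515.

\bibitem{DRLY} A.~De Rosa, Y.~Lei and R.~Young, \emph{Construction of fillings with prescribed Gaussian image and applications}, arXiv preprint (2024).

\bibitem{DRR} A.~De Rosa and R.~Resende, \emph{Boundary regularity for anisotropic minimal Lipschitz graphs}, arXiv:2305.11258 (2023).

\bibitem{DRT} A.~De Rosa and R.~Tione, \emph{Regularity for graphs with bounded anisotropic mean curvature}, Invent. Math. \textbf{230} (2022), 463--507; arXiv:2011.09922.

\bibitem{EVA} L.~C. Evans, \emph{Quasiconvexity and partial regularity in the calculus of variations}, Arch. Rational Mech. Anal. \textbf{95} (1986), 227--252.

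\bibitem{GM} M.~Giaquinta and G.~Modica, \emph{Almost-everywhere regularity results for solutions of non linear elliptic systems}, Manuscripta Math. \textbf{28} (1979), 109--158.

\bibitem{JKL} J.~Jakimiuk, S.~Kolasi\'nski and M.~Le\'sniak, \emph{Geometry of the atomic condition}, arXiv:2607.22782 (2026).

\bibitem{SS} R.~Schoen and L.~Simon, \emph{A new proof of the regularity theorem for rectifiable currents which minimize parametric elliptic functionals}, Indiana Univ. Math. J. \textbf{31} (1982), 415--434.

\end{thebibliography}

\end{document}
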